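# Multi-Toeplitz operators on the polyball by summing along diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that the $k$-multi-Toeplitz operators on a tensor product of full Fock spaces form the strongly closed span of $\mathcal A^*\mathcal A$, where $\mathcal A$ is the polyball algebra. He also proved that the Berezin transform identifies them, completely isometrically, with the bounded free $k$-pluriharmonic functions on the regular polyball. We give a short self-contained proof, with arbitrary operator coefficients and including the Dirichlet problem. The proof consists of summing the double series that defines the Berezin transform along its diagonals.

## 1. The theorem

Fix positive integers $n_1,\dots,n_k$ and a Hilbert space $\mathcal E$. Let $P=\mathbb F_{n_1}^+\times\cdots\times\mathbb F_{n_k}^+$, where $\mathbb F_{n_i}^+$ is the free monoid on $g_{i,1},\dots,g_{i,n_i}$. The identity of $P$ is $\varnothing$. For $a=(a_1,\dots,a_k)\in P$, let $d(a)\in\mathbb Z_+^k$ be the vector of word lengths. For $m\in\mathbb Z^k$, let $m^+,m^-\in\mathbb Z_+^k$ be its positive and negative parts, and put $|m|=\sum_i|m_i|$.

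**Operators.** On $\mathcal F=\ell^2(P)=\bigotimes_i\ell^2(\mathbb F_{n_i}^+)$, define the left and right creation operators
$$S_{i,j}e_a=e_{g_{i,j}a},\qquad R_{i,j}e_a=e_{ag_{i,j}}.$$
Let $\mathcal A$ be the norm-closed unital algebra generated by the $S_{i,j}$, and put
$$\mathcal G=\operatorname{span}\{f^*g:\ f,g\in B(\mathcal E)\otimes_{\min}\mathcal A\}.$$
The space $\mathcal T$ of *$k$-multi-Toeplitz operators* consists of those $T\in B(\mathcal E\otimes\mathcal F)$ with
$$(I\otimes R_{i,s}^*)\,T\,(I\otimes R_{i,t})=\delta_{st}T\qquad\text{for all }i,s,t.$$
The matrix entries of $T$ are $T_{a,b}=J_a^*TJ_b\in B(\mathcal E)$, where $J_ah=h\otimes e_a$.

**The polyball.** Let $X=(X_{i,j})$ be a tuple of operators on a Hilbert space $\mathcal H$ such that $X_{i,j}$ commutes with $X_{i',j'}$ whenever $i\ne i'$. Then $g_{i,j}\mapsto X_{i,j}$ extends to a homomorphism $a\mapsto X_a$ on $P$. Put
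$$\Phi_i(Y)=\sum_jX_{i,j}YX_{i,j}^*,\qquad \Delta=(\mathrm{id}-\Phi_1)\cdots(\mathrm{id}-\Phi_k)(I).$$
The *regular polyball* $\mathbf B(\mathcal H)$ consists of those $X$ for which every $\|\Phi_i(I)\|<1$ and $\Delta$ is positive and invertible. The *Berezin kernel* and *Berezin transform* at such a point are
$$K_X=\sum_{a\in P}J_a\otimes\Delta^{1/2}X_a^*,\qquad \mathcal B_X[T]=K_X^*(T\otimes I_{\mathcal H})K_X .$$
Terms with equal $d(a)$ are grouped together, and convergence is checked in §3.3.

**Functions.** Call $(u,v)\in P\times P$ *reduced* if, for each $i$, at least one of $u_i,v_i$ is empty. The set $\Lambda$ of reduced pairs is the disjoint union of the finite sets
$$\Lambda_m=\{(u,v):\ d(u)=m^+,\ d(v)=m^-\},\qquad m\in\mathbb Z^k.$$
A *series* $F$ is a family of coefficients $A_{u,v}\in B(\mathcal E)$, $(u,v)\in\Lambda$. We write
$$F(X)=\sum_{m\in\mathbb Z^k}F_m(X),\qquad F_m(X)=\sum_{(u,v)\in\Lambda_m}A_{u,v}\otimes X_uX_v^* .$$
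It is a *free $k$-pluriharmonic function* if this sum converges in norm, as an iterated series in $m_1,\dots,m_k$, at every point of every $\mathbf B(\mathcal H)$. It is *bounded* if it is bounded on each $\mathbf B(\mathcal H)$. We put $\|F\|_\infty=\sup_{\mathcal H,X}\|F(X)\|$, and norm matrices of functions in the same way.

The *Fourier series* $F^T$ of $T\in\mathcal T$ is the series with coefficients $A_{u,v}=T_{u,v}$. Unless stated otherwise, $r$ ranges over $[0,1)$.

**Theorem 1** (Popescu [1]).

**(a)** *Let $T\in\mathcal T$. At every $X\in\mathbf B(\mathcal H)$, the series $\sum_mF^T_m(X)$ converges absolutely in norm, and*
$$F^T(X)=\mathcal B_X[T].$$
*Moreover, $F^T(rS)\to T$ strongly as $r\to1$, and*
$$\|T\|=\|F^T\|_\infty=\sup_r\|F^T(rS)\|=\lim_{r\to1}\|F^T(rS)\|.$$

**(b)** $\mathcal T=\overline{\mathcal G}^{\,\mathrm{SOT}}=\overline{\mathcal G}^{\,\mathrm{WOT}}$.

**(c)** *For a series $F$, the following are equivalent:*

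- *(i) $F=F^T$ for some $T\in\mathcal T$;*
- *(ii) $F$ is a bounded free $k$-pluriharmonic function;*
- *(iii) the series $F(rS)$ converges in norm for every $r$, and $\sup_r\|F(rS)\|<\infty$.*

*The map $T\mapsto F^T$ is a complete isometry from $\mathcal T$ onto the space of these functions.*

**(d)** *Let $\mathcal H$ be any infinite-dimensional Hilbert space. For a free $k$-pluriharmonic function $F$, the following are equivalent:*

- *(i) $F(rS)$ has a norm limit as $r\to1$;*
- *(ii) $F=F^T$ for some $T\in\overline{\mathcal G}^{\,\|\cdot\|}$;*
- *(iii) $F$ extends norm-continuously to the norm closure of $\mathbf B(\mathcal H)$.*

*The limit in (i) is then $T$, and $T\mapsto F^T$ is a complete isometry from $\overline{\mathcal G}^{\,\|\cdot\|}$ onto the space of these functions.*

Together with the remark at the end of §3, this covers Theorems 1.4–1.7, 2.2 and 2.4 of [1], in the numbering of the arXiv version.

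## 2. Earlier proofs and what is new

The case $k=n_1=1$ is classical, and the operator characterization there is due to Brown and Halmos [2]. The case $k=1$ is in [3]. The Berezin kernel comes from [4]. We know of two proofs for general $k$.

The original proof [1] treats one tensor factor at a time. It expands $T$ in the last variable, proves that the coefficients are Toeplitz in the others, and iterates. Two long truncation computations identify $F^T(rS)$ with Berezin transforms. General points $X$ are then handled using the intertwining property of $K_X$, the noncommutative von Neumann inequality and a radial limit.

Popescu's later papers [5, 6] treat weighted Fock spaces. Specialized to the polyball, they give the simplest earlier approach known to us. There $T$ is decomposed into multi-homogeneous parts by integration against an action of the torus $\mathbb T^k$. It is recovered from those parts by the vector-valued Fejér theorem, and each part is shown to be a polynomial in the creation operators and their adjoints. The theory of the Berezin transform is still needed afterwards, to pass to functions on the polyball.

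**What is new here is the proof.** We obtain $F^T(X)=\mathcal B_X[T]$ first, at every point $X$ and for all $k$ at once, by regrouping one absolutely convergent series. Convergence of the Fourier series and the sharp norm bound come out of that same step. The model is the classical identity
$$(1-|z|^2)\sum_{p,q\ge0}t_{p-q}\,z^p\bar z^{\,q}=\sum_{m\ge0}t_mz^m+\sum_{m>0}t_{-m}\bar z^{\,m},\qquad |z|<1.$$
It survives noncommutativity because a common suffix $c$ sits next to the defect in $X_{uc}\Delta X_{vc}^*=X_u(X_c\Delta X_c^*)X_v^*$, where it can be summed out.

This removes the induction on $k$, the torus action, Fejér's theorem, the intertwining relation and the von Neumann inequality. The only analytic tools left are the Neumann series and dominated convergence for sums. We use no result from [1]–[6]. The matrix description (2) below appears in [1] and is reproved here, and the closing density arguments are standard. We do not treat the weighted theorems of [5, 6].

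The complete proof is §3. Section 4 is a supplement, which applies the same computation to positive functions and answers two questions asked in [1].

## 3. Proof of Theorem 1

### 3.1. Series are Toeplitz matrices

Call a matrix $M=(M_{a,b})_{a,b\in P}$ over $B(\mathcal E)$, bounded or not, *Toeplitz* if
$$M_{ag_{i,s},\,bg_{i,t}}=\delta_{st}M_{a,b}\qquad\text{for all }a,b,i,s,t.\tag{1}$$
By definition, $\mathcal T$ consists of the bounded operators with Toeplitz matrices.

A pair $(a,b)$ has at most one factorization $(uc,vc)$ with $(u,v)\in\Lambda$ and $c\in P$, since $c_i$ must be the shorter of $a_i,b_i$. Condition (1) is equivalent to
$$M_{uc,vc}=M_{u,v}\ \text{ for }(u,v)\in\Lambda,\ c\in P,\quad\text{and all other entries vanish.}\tag{2}$$
Indeed, given (1), cancel last letters as long as some $a_i,b_i$ are both nonempty. Either two letters differ and the entry is $0$, or we reach a reduced pair. Conversely, $(ag_{i,s},bg_{i,t})$ factors exactly when $s=t$ and $(a,b)$ factors, and the reduced pair is then the same. So (2) implies (1).

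Thus $A_{u,v}=M_{u,v}$ is a bijection between series $F$ and Toeplitz matrices $M$. From now on $F$ and $M$ always correspond in this way. In particular, $F=F^T$ means that $M$ is the matrix of $T$.

The point $rS$ lies in $\mathbf B(\mathcal F)$. To see this, note that $Q_i=\sum_jS_{i,j}S_{i,j}^*$ is a projection acting on the $i$-th tensor factor. At $rS$ we therefore have $\Phi_i(I)=r^2Q_i$ and $\Delta=\prod_i(I-r^2Q_i)\ge(1-r^2)^kI$.

The matrix of $S_uS_v^*$ has ones at the positions $(uc,vc)$, $c\in P$, and zeros elsewhere. Hence, whenever the series $F(rS)$ converges,
$$F(rS)_{a,b}=r^{|d(a)-d(b)|}M_{a,b}.\tag{3}$$
In particular, a free $k$-pluriharmonic function determines its coefficients. If $F(rS)$ converges for all $r$, then (3) gives $\langle F(rS)\xi,\eta\rangle\to\langle M\xi,\eta\rangle$ for finitely supported $\xi,\eta$. Consequently
$$\|M\|\le\liminf_{r\to1}\|F(rS)\|.\tag{4}$$

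### 3.2. Summing along a diagonal

Fix $X\in\mathbf B(\mathcal H)$ and choose $0<\rho<1$ with $\|\Phi_i(I)\|\le\rho^2$ for all $i$. The row $X_i=(X_{i,1},\dots,X_{i,n_i})$ has norm at most $\rho$, and $\Phi_i(Y)=X_i\operatorname{diag}(Y,\dots,Y)X_i^*$. So $\|\Phi_i\|\le\rho^2$. The maps $\Phi_i$ commute, and for $p\in\mathbb Z_+^k$,
$$\Phi^p(Y):=\Phi_1^{p_1}\cdots\Phi_k^{p_k}(Y)=\sum_{d(c)=p}X_cYX_c^*.$$
Inverting each $\mathrm{id}-\Phi_i$ by its Neumann series gives
$$\sum_{p\in\mathbb Z_+^k}\Phi^p(\Delta)=I.\tag{5}$$
All terms are positive, so $\Delta\le I$ and $\|\Phi^p(\Delta)\|\le\rho^{2|p|}$.

**Lemma.** *Let $M$ be a Toeplitz matrix with series $F$. For $p,q\in\mathbb Z_+^k$, put*
$$C_{p,q}=\sum_{d(a)=p,\ d(b)=q}M_{a,b}\otimes X_a\Delta X_b^*.$$
*Then $\sum_{p-q=m}C_{p,q}=F_m(X)$ for every $m\in\mathbb Z^k$.*

*Proof.* The pairs with $p-q=m$ are $(p,q)=(m^++\ell,\ m^-+\ell)$ with $\ell\in\mathbb Z_+^k$. By (2), only the positions $(uc,vc)$ with $(u,v)\in\Lambda_m$ and $d(c)=\ell$ contribute to this $C_{p,q}$. Hence
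$$C_{m^++\ell,\,m^-+\ell}=\sum_{(u,v)\in\Lambda_m}A_{u,v}\otimes X_u\,\Phi^\ell(\Delta)\,X_v^*.\tag{6}$$
The set $\Lambda_m$ is finite, so we may sum over $\ell$ and apply (5). ∎

### 3.3. The four assertions

**Proof of (a).** Put $K_p=\sum_{d(a)=p}J_a\otimes\Delta^{1/2}X_a^*$. Since $J_a^*J_b=\delta_{ab}I$,
$$K_p^*K_q=\delta_{pq}\,I\otimes\Phi^p(\Delta).$$
So $\|K_p\|\le\rho^{|p|}$, the series $K_X=\sum_pK_p$ converges absolutely, and $K_X$ is an isometry by (5).

Let $M$ be the matrix of $T$. Then $K_p^*(T\otimes I)K_q=C_{p,q}$, and this operator has norm at most $\|T\|\rho^{|p|+|q|}$. The double series below therefore converges absolutely and may be regrouped. The lemma gives
$$\mathcal B_X[T]=\sum_{p,q}C_{p,q}=\sum_m\ \sum_{p-q=m}C_{p,q}=\sum_mF^T_m(X),$$
again with absolute convergence. Since $K_X$ is an isometry, $\|F^T\|_\infty\le\|T\|$. Together with (4), this yields
$$\|T\|\le\liminf_{r\to1}\|F^T(rS)\|\le\sup_r\|F^T(rS)\|\le\|F^T\|_\infty\le\|T\|,$$
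which proves the norm identities. Finally, by (3) and dominated convergence,
$$\|(T-F^T(rS))(h\otimes e_b)\|^2=\sum_a\bigl(1-r^{|d(a)-d(b)|}\bigr)^2\|T_{a,b}h\|^2\longrightarrow0 .$$
The operators $F^T(rS)$ are uniformly bounded, so they converge strongly to $T$.

**Proof of (b).** Let $\mathcal G_0$ be the span of the operators $A\otimes S_uS_v^*$ with $A\in B(\mathcal E)$ and $(u,v)\in\Lambda$. For a reduced pair, $S_u$ and $S_v$ act on different tensor factors, so $S_uS_v^*=S_v^*S_u$. Conversely, the relations $S_{i,s}^*S_{i,t}=\delta_{st}I$ reduce every $S_b^*S_a$, factor by factor, to $0$ or to such a product. Thus $\mathcal G_0$ is a norm-dense subspace of $\mathcal G$.

By (2), $\mathcal G_0\subseteq\mathcal T$, and $\mathcal T$ is WOT-closed by its definition. By (a), each $T\in\mathcal T$ is the strong limit of the operators $F^T(rS)\in\overline{\mathcal G_0}^{\,\|\cdot\|}$. Therefore
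$$\mathcal T\subseteq\overline{\mathcal G}^{\,\mathrm{SOT}}\subseteq\overline{\mathcal G}^{\,\mathrm{WOT}}\subseteq\mathcal T .$$

**Proof of (c).** Part (a) gives (i)⇒(ii). Since $rS\in\mathbf B(\mathcal F)$, (ii)⇒(iii). Under (iii), the Toeplitz matrix $M$ is bounded by (4), which is (i).

The linear map $T\mapsto F^T$ is isometric by (a). An $N\times N$ matrix over $\mathcal T$ is a multi-Toeplitz operator with coefficient space $\mathcal E^N$, and its Fourier series is computed entrywise. So (a), applied to $\mathcal E^N$, shows that the map is completely isometric.

**Proof of (d).** (i)⇒(ii). Each $F(rS)$ lies in $\overline{\mathcal G}^{\,\|\cdot\|}$, and hence so does the limit $T$. By (3), the matrix of $T$ is $M$. Thus $F=F^T$.

(ii)⇒(iii). Choose $T_\nu\in\mathcal G_0$ converging in norm to $T$. Each $F^{T_\nu}$ is a polynomial in the $X_{i,j}$ and $X_{i,j}^*$, and $\|F^{T_\nu}-F\|_\infty=\|T_\nu-T\|\to0$. These polynomials are uniformly Cauchy on $\mathbf B(\mathcal H)$, and so, by continuity, on its closure. Their limit is the required extension.

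(iii)⇒(i). Identify $\mathcal H$ unitarily with $\mathcal F\otimes\mathcal H$. The points $rS\otimes I$ of the polyball converge in norm to $S\otimes I$. Hence $F(rS)\otimes I=F(rS\otimes I)$ has a norm limit.

The complete isometry is a restriction of the one in (c). ∎

**Remark.** Theorems 1.4 and 1.5 of [1] also let a series act on finitely supported vectors only. This needs no further argument. For $0\le r\le1$, the series $F(rS)(h\otimes e_b)$ is, term by term, the orthogonal series
$$\sum_a r^{|d(a)-d(b)|}M_{a,b}h\otimes e_a .$$
It converges if the column sums $\sum_aM_{a,b}^*M_{a,b}$ converge weakly. That is condition (i) of [1, Theorem 1.5], and it is automatic when $M$ is bounded. In particular, $F^T(S)\xi=T\xi$ for finitely supported $\xi$. Formulas (3) and (4) hold unchanged with this reading of $F(rS)$, its norm being computed on finitely supported vectors. So does the criterion (c)(iii).

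## 4. Supplement: positive functions

A family of *commuting row isometries* is a tuple $V=(V_{i,j})$ on a Hilbert space $\mathcal K$ such that $V_{i,s}^*V_{i,t}=\delta_{st}I$ and entries of different rows commute. Write $\tilde a$ for the reverse of $a\in P$.

**Theorem 2.** *A series $F$ is a positive free $k$-pluriharmonic function if and only if there are commuting row isometries $V$ on some $\mathcal K$ and an operator $W\in B(\mathcal E,\mathcal K)$ with*
$$A_{u,v}=W^*V_{\tilde u}^*V_{\tilde v}W\qquad\text{for all }(u,v)\in\Lambda.$$

*Proof.* Suppose $F$ is positive. Letting $r\to1$ in (3) shows that $M$ is positive semidefinite. We use Naimark's construction, as in [1, §3]. Let $\mathcal K$ be the Hausdorff completion of the finitely supported vectors for the form $\langle M\xi,\eta\rangle$, and let $Z_ah$ be the class of $h\otimes e_a$. Then $M_{a,b}=Z_a^*Z_b$. By (1), the formula $V_{i,j}Z_ah=Z_{ag_{i,j}}h$ defines commuting row isometries. With $W=Z_\varnothing$, we have $Z_a=V_{\tilde a}W$, as required.

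Conversely, given $V$ and $W$, put $Z_a=V_{\tilde a}W$. The matrix $(Z_a^*Z_b)$ satisfies (1) and has reduced entries $A_{u,v}$, so it equals $M$. For $X\in\mathbf B(\mathcal H)$, put
$$L_p=\sum_{d(a)=p}Z_a\otimes\Delta^{1/2}X_a^*.$$
Then $L_p^*L_q=C_{p,q}$. By (6) with $m=0$, we have $L_p^*L_p=W^*W\otimes\Phi^p(\Delta)$, so $\|L_p\|\le\|W\|\rho^{|p|}$. Thus $L=\sum_pL_p$ converges absolutely, and the lemma gives
$$\sum_mF_m(X)=\sum_{p,q}C_{p,q}=L^*L\ge0,$$
with absolute convergence. ∎

The normalization $F(0)=I$ says that $W$ is an isometry. In that case Theorem 2 is the structure theorem [1, Theorem 3.6], with its additional convergence and positivity hypotheses on $V$ removed. Every family of commuting row isometries is therefore "pluriharmonic" in the sense of [1, Definition 3.7]. This answers affirmatively the question at the end of [1, §3].

The question at the end of [1, §4] has a negative answer. It asks whether every positive $F$ is the Poisson transform of a completely positive map $\mu$ on $C^*(R)$, that is, whether one can write $A_{u,v}=\mu(R_{\tilde u}^*R_{\tilde v})$. (The affirmative case recorded there as $n_1=\dots=n_k$ refers to the case $n_1=\dots=n_k=1$ treated in [1, §3].)

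**Example.** Take $k=n_1=n_2=2$ and $\mathcal E=\mathbb C$. On the single Fock space $\mathcal K=\ell^2(\mathbb F_2^+)$, let $V_{1,j}$ be the left creation operators and $V_{2,j}$ the right creation operators. Let $W$ send $1$ to the vacuum vector. Since $V_{1,j}W=V_{2,j}W$, Theorem 2 gives a positive $F$ with
$$A_{\varnothing,\varnothing}=1,\qquad A_{g_{1,j},\,g_{2,j}}=1\quad(j=1,2).$$
A representing map $\mu$ would be a state with $\mu(Y)=2$, where
$$Y=\sum_{j=1}^2R_{1,j}^*R_{2,j}=\sum_{j=1}^2R_{2,j}R_{1,j}^*\in B(\mathcal F).$$
This is impossible, because $Y^*Y=\sum_jR_{1,j}R_{1,j}^*\le I$.
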